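\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\CP}{\mathcal P}
\newcommand{\CT}{\mathcal T}
\newcommand{\CU}{\mathcal U}
\newcommand{\He}{\mathscr H}
\newcommand{\Fm}{\mathfrak m}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\s}{\sigma}
\newcommand{\ve}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Br}{\operatorname{Br}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\def\remarks{\refstepcounter{thm}\par\medskip\noindent\textbf{Remarks \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}
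\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

\title[The representation type of Hecke algebras]{The representation type of Hecke algebras of complex reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary finite complex reflection group and arbitrary parameters in $\CC^\times$, we show that a block of the Hecke algebra is wild unless it is simple or its basic algebra lies in one of three explicit families. We characterize the blocks of finite type by their Schur elements, and deduce Uno's conjecture for all spetsial groups. When the parameters at each hyperplane are distinct, the tame blocks are characterized by a single decomposition matrix.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

A finite dimensional algebra over an algebraically closed field has \emph{finite type} if it has finitely many indecomposable modules up to isomorphism. Drozd's theorem divides the remaining algebras into two classes. For a \emph{tame} algebra, almost all indecomposable modules of a given dimension lie in finitely many one-parameter families. For a \emph{wild} algebra, classifying the modules includes classifying pairs of matrices up to simultaneous conjugation. The type of a block of a finite group is determined by its defect group, and the tame blocks belong to a short list of families \cite{Erd}.

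We study the corresponding problem for the Hecke algebra $\He$ of a finite complex reflection group $W$. Uno \cite{Uno} conjectured, for finite Coxeter groups, that the one-parameter Hecke algebra has finite type exactly when the parameter is not a multiple root of the Poincar\'e polynomial. For Weyl groups this was settled type by type by Uno, Ariki--Mathas \cite{AM}, Ariki \cite{Ar05} and Miyachi \cite{Mi}. Wada \cite{Wa} found the Ariki--Koike algebras of finite type, and observed that his answer fits an extension of Uno's conjecture to $G(r,1,n)$. The type of individual blocks was determined by Erdmann--Nakano \cite{EN} in type $A$, by Ariki \cite{Ar17,Ar21} in classical types, and by Ariki--Song--Wang \cite{ASW} for $G(r,1,n)$; see also Li--Qi \cite{LQ}. These results on blocks use tableaux, abaci or categorical actions, which are not available for the exceptional groups.

This paper treats all $W$ and all parameters over $\CC$ by one argument. We prove that a non-simple block which is not wild is Morita equivalent to a Brauer graph algebra whose graph is a line, or to a member of one of two further families with two or three simple modules (Theorem \ref{main}). A block has finite type if and only if its characters have defect at most one, apart from certain uniserial blocks which require a parameter to be repeated at least three times (Theorem \ref{finite}). Here the defect of a character is the order of vanishing of its Schur element. Uno's conjecture follows for every spetsial group (Corollary \ref{Uno}). If the parameters at each hyperplane are distinct, a block is tame if and only if the rows of its decomposition matrix are the six positive roots of type $A_3$ (Theorem \ref{distinct}). This case occurs for $G_4$, and the block is not a Brauer graph algebra. It differs in this respect from all tame blocks of classical type \cite{Ar21} and of type $G(r,1,n)$ \cite{ASW}.

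The proof uses a deformation of $\He$ over $\CC[[t]]$ and its quasi-hereditary cover, the category $\mathcal O$ of the rational Cherednik algebra \cite{GGOR,Rou}. The logarithm of the full twist is a central element $z$, whose eigenvalues define the highest weight order. Our starting point is that $z$ is a minimal generator of the endomorphism ring of every non-simple indecomposable projective module (Lemma \ref{generator}). In a block which is not wild, these local rings have at most two generators. They are therefore commutative, and all decomposition numbers are $0$ or $1$. The deformed block is then described by lattices of functions on the set of characters, in the spirit of Plesken's work on group rings \cite{Pl}.

To prove that a block is of finite or tame type, we read off a presentation from these lattices (Propositions \ref{line} and \ref{tubular}). In the other direction, we determine how two projective modules can overlap in a block which is not wild (Proposition \ref{pairs}), and then how three can (Proposition \ref{triples}). The Shephard--Todd classification enters only through quoted results: the freeness of $\He$ and, for the interpretation of defects and for Corollary \ref{Uno}, known properties of Schur elements.

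\section{The representation type of algebras}

In this section all algebras are finite dimensional over $\CC$, except for polynomial and path algebras. Paths are composed from left to right, and ``tame'' excludes finite type. We need the following known facts. See \cite{Erd} for (i) and (ii), \cite{Pea} for (iii), and \cite{Dr} for (iv).

\begin{lem}\label{standard}
Let $\CA$ be an algebra.
\begin{enumerate}
\item If a quotient of $\CA$, or $e\CA e$ for an idempotent $e$, is wild, then $\CA$ is wild.
\item If a connected component of the separated quiver of $\CA$ properly contains a Euclidean graph, then $\CA$ is wild. This holds if the quiver of $\CA$ has two parallel arrows, possibly loops, and a third arrow with the same source or the same target.
\item A skew group algebra $\CA\rtimes\ZZ/2$ has the same representation type as $\CA$.
\item The algebra $\CC[x,y]/(x^2,xy^2,y^3)$ is wild.
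\end{enumerate}
\end{lem}

\para\label{families}
\textit{Three families of algebras.}
Let $n\ge1$, and let $m_0,\dots,m_n$ be positive integers. Take the quiver with vertices $1,\dots,n$, a loop $x_0$ at $1$, a loop $x_n$ at $n$, and arrows $a_i:i\to i+1$ and $b_i:i+1\to i$ for $1\le i<n$. Put $x_i=a_ib_i+b_ia_i$ for $1\le i<n$. The algebra $\Br(m_0,\dots,m_n)$ is defined by the relations
\[
e_ix_{i-1}^{m_{i-1}}=e_ix_i^{m_i}\qquad(1\le i\le n),
\]
together with the vanishing of every product of two arrows with different subscripts. It is the Brauer graph algebra of a line with multiplicities $m_0,\dots,m_n$. Its Cartan matrix is tridiagonal, with diagonal entries $m_{i-1}+m_i$ and off-diagonal entries $m_i$.

Next take the quiver with arrows $a:1\to2$, $b:2\to1$, $a':3\to2$, $b':2\to3$, and put $w=ba$, $w'=b'a'$. For $\ka\ne0,1$, let $\CT_3(\ka)$ be the algebra with relations
\begin{equation}\label{T3}
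aw=aw',\qquad wb=w'b,\qquad a'w=\ka a'w',\qquad wb'=\ka w'b'.
\end{equation}
It has dimension $20$.

Finally take the quiver with loops $z_1,z_2$ at the vertices $1,2$, and arrows $a:1\to2$, $b:2\to1$. Let $\CU$ be its path algebra modulo $z_1a=az_2$ and $z_2b=bz_1$. With $z=z_1+z_2$ and $y=a+b$, we have $\CU\cong\CC[z,y]\rtimes\ZZ/2$, where $\ZZ/2$ fixes $z$ and changes the sign of $y$. Put
\[
\CT_2(r,\ka)=\CU/(ab-z_1^2,\ ba-\ka z_2^2,\ z^ry),
\]
where $r\ge2$, $\ka\ne0$, and $\ka=1$ if $r\ge3$. Its dimension is at most $4r+4$.

\begin{prop}\label{types}
The algebra $\Br(m_0,\dots,m_n)$ has finite type if at most one $m_i$ exceeds $1$, and is tame otherwise. The algebras $\CT_3(\ka)$ and $\CT_2(r,\ka)$ are tame.
\end{prop}

\begin{proof}
The first assertion is standard for Brauer graph algebras \cite{Sch}. For $\ka\ne1$, the algebras $\CT_3(\ka)$ and $\CT_2(2,\ka)$ are the tame algebras $A_1(\ka)$ and $A_2(\ka)$ of tubular type of Bia\l kowski--Skowro\'nski \cite{BS}. In the variables $z+y$ and $z-y$, the algebra $\CC[z,y]/(y^2-z^2,z^ry)$ becomes $\Br(r+1,r+1)$. Hence $\CT_2(r,1)$ is tame by Lemma \ref{standard} (iii).
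\end{proof}

\begin{lem}\label{local}
Let $\CA\ne\CC$ be a commutative local algebra with simple socle. If $\CA$ is not wild, then $\CA\cong\Br(m_0,m_1)$ for some $m_0,m_1$.
\end{lem}

\begin{proof}
We have $\CC[x]/(x^m)\cong\Br(1,m-1)$. By Lemma \ref{standard} (ii), we may therefore assume that $\CA=\CC[[x,y]]/J$ with $J\subset(x,y)^2$. The quadratic parts of the elements of $J$ form a vector space. If all of them are degenerate, this space lies in $\CC x^2$ after a change of variables, and $\CA$ is wild by Lemma \ref{standard} (iv). Otherwise the Morse lemma allows us to assume $xy\in J$. The last non-zero powers of $x$ and of $y$ then both span the socle, which gives the presentation.
\end{proof}

\begin{lem}\label{wild}
The following algebras are wild.
\begin{enumerate}
\item $\CU/(z^2,zy^2,y^3)$, of dimension $10$.
\item $\CU/(y^2,z^2y,z^3)$, of dimension $10$.
\item For any $\ka\in\CC$, the quotient of $\CU$ by $ba-\ka z_2^2$ and all paths of length three, of dimension $11$.
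\end{enumerate}
\end{lem}

\begin{proof}
The first two cases follow from Lemma \ref{standard} (iii) and (iv). The third algebra is graded by path length. In the associated Galois covering with group $\ZZ$, three consecutive degrees form a convex subcategory with six vertices, eight arrows and three relations. Each relation goes from a source to a sink. On the dimension vector which is $2$ at the two middle vertices and $1$ elsewhere, the Tits form has the value $12-16+3<0$. This subcategory is wild, because the Tits form of a triangular algebra which is not wild is weakly non-negative \cite{dlP}. A Galois covering with group $\ZZ$ of a non-wild algebra is not wild \cite{DS}, so the assertion follows.
\end{proof}

\section{Hecke algebras and their quasi-hereditary covers}

\para
\textit{Hecke algebras.}
Let $W$ be a finite complex reflection group with braid group $B_W$ \cite{BMR}. The pointwise stabilizer of a reflecting hyperplane $H$ is cyclic, of order $e_H$ say. Let $s_H$ be its generator with determinant $\zeta_H=\exp(2\pi i/e_H)$. The group $B_W$ is generated by the braid reflections $\s_H$, which lift the $s_H$. Take $q_{H,j}\in\CC^\times$ for $0\le j<e_H$, depending only on $j$ and the $W$-orbit of $H$. The Hecke algebra $\He$ is the quotient of $\CC B_W$ by the relations
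\[
f_H(\s_H)=0,\qquad f_H(X)=\prod_{j}(X-q_{H,j}).
\]
We denote by $k$ the largest multiplicity of a root of any of the polynomials $f_H$. Thus $k\le2$ for real reflection groups, and $k=1$ means that the parameters at each hyperplane are distinct.

\para\label{deformation}
\textit{A modular system.}
Choose $W$-invariant numbers $h_{H,j}\in\CC$ with $q_{H,j}=\zeta_H^j\exp(2\pi ih_{H,j})$. Our results hold for every such choice. Put $R=\CC[[t]]$ and $K=\CC((t))$. A bar will denote reduction modulo $t$. Let $\He_R$ be the Hecke algebra over $R$ with parameters $q_{H,j}\exp(2\pi i\,t\,h_{H,j})$. It is free of rank $|W|$ \cite{Et}.

Let $\Lambda$ be the set of irreducible characters of $W$, and let $n_{H,j}(\la)$ be the multiplicity of $\zeta_H^j$ as an eigenvalue of $s_H$ in $\la\in\Lambda$. Put
\[
c_\la=\frac1{\la(1)}\sum_{H,j}e_H\,n_{H,j}(\la)\,h_{H,j}.
\]
We write $\la>\mu$ if $c_\la-c_\mu$ is a positive integer.

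\begin{thm}[\cite{GGOR,Rou}]\label{cover}
There exist a basic split quasi-hereditary $R$-algebra $A$ with poset $\Lambda$, primitive idempotents $e_\la$ and standard modules $\Delta(\la)$, and a subset $\Lambda_0\subset\Lambda$, with the following properties.
\begin{enumerate}
\item $K\otimes_RA$ is split semisimple.
\item $\He_R$ is Morita equivalent to $eAe$, where $e=\sum_{\mu\in\Lambda_0}e_\mu$. The module $e\Delta(\la)$ corresponds to an $\He_R$-lattice $V^\la$ of rank $\la(1)$, on which $\s_H$ has the characteristic polynomial
$\prod_j\big(X-q_{H,j}\exp(2\pi i\,t\,h_{H,j})\big)^{n_{H,j}(\la)}$.
\item The projective $\ol A$-module $\ol Ae_\mu$ is injective for $\mu\in\Lambda_0$.
\end{enumerate}
\end{thm}

Here $A$-mod is the category $\mathcal O$ of the rational Cherednik algebra over $R$ with parameter $(1+t)h$. The set $\Lambda_0$ labels the simple objects of full support, and multiplication by $e$ is the Knizhnik--Zamolodchikov functor. See \cite[\S5]{Rou} and \cite[\S5]{GGOR}, in particular \cite[Proposition 5.21]{GGOR} for (iii). Assertion (i) holds because $(1+t)(c_\la-c_\mu)$ is never a positive integer. The opposite sign convention for the order would make no difference below.

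Let $\ve_\la$ be the primitive central idempotent of $K\otimes_R\He_R$ belonging to $V^\la$. The \emph{defect} of $\la$ is the least $d\ge0$ such that $t^d\ve_\la\in\He_R$. The algebra $\He_R$ has a symmetrizing trace by \cite{CCPP}, and the usual formula for $\ve_\la$ shows that the defect is the valuation of the Schur element of $\la$. We use this interpretation only in Corollary \ref{Uno}.

\para\label{order}
\textit{The basic order of a block.}
Fix a block $\CB$ of $\He$ which is not a simple algebra. Let $\Omega\subset\Lambda_0$ label its simple modules. For $\mu,\nu\in\Omega$ put
\[
E_\mu=e_\mu Ae_\mu,\qquad M_{\mu\nu}=e_\mu Ae_\nu,\qquad B=\bigoplus_{\mu,\nu\in\Omega}M_{\mu\nu}.
\]
Then $\ol B$ is the basic algebra of $\CB$. The decomposition number $d_{\la\mu}$ is the rank of $e_\mu\Delta(\la)$. Put
\[
S_\mu=\{\la\mid d_{\la\mu}\ne0\},\qquad S_{\mu\nu}=S_\mu\cap S_\nu .
\]
The characters of $\CB$ are the elements of $\bigcup_{\mu\in\Omega}S_\mu$. We call distinct $\mu,\nu\in\Omega$ \emph{neighbours} if $S_{\mu\nu}\ne\emptyset$, that is, if $M_{\mu\nu}\neq0$. The graph of neighbours is connected, so the values of $c$ on the characters of $\CB$ differ by integers. The words ``lower'' and ``higher'' refer to these values. Note that $\mu$ is the unique lowest element of $S_\mu$, and $d_{\mu\mu}=1$.

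The full twist $\pi$ is central in $B_W$, and equals $\prod_H\s_H^{e_H}$ in the abelianization \cite{BMR}. Taking determinants, as in \cite{BM}, we see that it acts on $V^\la$ by $\pi_0\exp(2\pi i\,t\,c_\la)$, where $\pi_0\in\CC^\times$ depends only on the block. The logarithm of the unipotent part of the full twist, divided by $2\pi i$, therefore converges to a central element $z$ of the block of $\He_R$ lifting $\CB$. We also regard $z$ as a central element of $B$. Then
\begin{equation}\label{z}
z\text{ acts on }V^\la\text{ by the scalar }c_\la t.
\end{equation}

A heredity chain of $A$ gives elements $\varphi^\la_{\mu,i}\in e_\mu Ae_\la$ and $\psi^\la_{j,\mu}\in e_\la Ae_\mu$ for $1\le i,j\le d_{\la\mu}$, equal to $e_\mu$ when $\la=\mu$, such that
\begin{equation}\label{basis}
\{\varphi^\la_{\mu,i}\,\psi^\la_{j,\nu}\mid\la\in S_{\mu\nu},\ i\le d_{\la\mu},\ j\le d_{\la\nu}\}\ \text{ is an $R$-basis of }M_{\mu\nu}.
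\end{equation}
A basis element labelled by $\la$ annihilates $\Delta(\la')$ unless $\la'\ge\la$. The basis elements labelled by $\la$ act linearly independently on $\Delta(\la)$.

\begin{lem}\label{duality}
Let $\mu\in\Omega$.
\begin{enumerate}
\item $S_\mu$ has a unique highest element $\mu^+$, and the map $\mu\mapsto\mu^+$ is injective.
\item There is a linear form $\tau_\mu:E_\mu\to R$ such that $(x,y)\mapsto\tau_\mu(xy)$ is a perfect pairing $M_{\mu\nu}\times M_{\nu\mu}\to R$ for every $\nu\in\Omega$. In particular, $\ol E_\mu$ has simple socle.
\item $|S_\mu|\ge2$.
\end{enumerate}
\end{lem}

\begin{proof}
The module $\ol Ae_\mu$ is projective and injective, hence an indecomposable tilting module. Its standard factors are labelled by $S_\mu$. An indecomposable tilting module has a unique highest standard factor and is determined by it \cite{Rin}. This proves (i).

The Cartan matrix of $\ol A$ is ${}^tDD$, where $D=(d_{\la\mu})_{\la,\mu\in\Lambda}$ is unitriangular. It is thus symmetric and invertible. Comparing composition factors, we find that the injective module $\ol Ae_\mu$ has socle labelled by $\mu$. Choose $\tau_\mu$ so that its reduction is non-zero on the part of this socle lying in $\ol E_\mu$. The resulting map from $\ol Ae_\mu$ to the dual of $e_\mu\ol A$ is injective on the socle, hence bijective. This proves (ii).

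If $S_\mu=\{\mu\}$, then $E_\mu=R$ and $M_{\mu\nu}M_{\nu\mu}\subset tR$ for $\nu\ne\mu$. By (ii), $\mu$ has no neighbour, so $\CB$ is simple, contrary to our assumption.
\end{proof}

The next lemma is the basis of the classification.

\begin{lem}\label{generator}
Let $\mu\in\Omega$.
\begin{enumerate}
\item The image of $z$ in $\ol E_\mu$ lies in $\rad\ol E_\mu\setminus\rad^2\ol E_\mu$.
\item If $t\ve_\mu e_\mu\in E_\mu$, then $E_\mu$ has rank $2$.
\item If $\CB$ is not wild, then $E_\mu$ is generated by $z$ and at most one other element, and $d_{\la\mu}\le1$ for all $\la$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\la$ be a lowest element of $S_\mu\setminus\{\mu\}$. Let $E'$ be the image of $E_\mu$ in $\End(e_\mu\Delta(\mu))\times\End(e_\mu\Delta(\la))$. By \eqref{basis}, we have $E'=R\oplus J$, where the ideal $J$ is spanned by the images of the $\varphi^\la_{\mu,i}\psi^\la_{j,\mu}$. Each $\psi^\la_{j,\mu}\varphi^\la_{\mu,i}$ lies in the radical of $e_\la Ae_\la$, so it acts on the rank one lattice $e_\la\Delta(\la)$ by an element of $tR$. Hence $J^2\subset tJ$, and $\rad^2\ol{E'}=0$.

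By \eqref{z}, the image of $z-c_\mu t$ in $E'$ is a non-zero complex multiple of $(0,t)$. This element is not in $tE'$, since the local ring $E'$ does not contain the idempotent $(0,1)$. This proves (i).

In (ii), the element $t\ve_\mu e_\mu$ maps to $t-(0,t)$, so its reduction is not in $\rad^2\ol E_\mu$. But its reduction is annihilated by the radical. Since the socle is simple, it follows that $\rad^2\ol E_\mu=0$ and $\dim\ol E_\mu=2$.

In (iii), $\ol E_\mu$ has at most two generators by Lemma \ref{standard}, and by (i) we can take $z$ as one of them. The generators lift to $E_\mu$. As $z$ is central, $E_\mu$ is commutative. Since $K\otimes_RE_\mu$ is a product of matrix algebras of sizes $d_{\la\mu}$, these numbers are at most $1$.
\end{proof}

\begin{lem}\label{bound}
If $\CB$ has a non-zero module on which $z$ acts so as to make it a free $\CC[z]/(z^m)$-module, then $m\le k$.
\end{lem}

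\begin{proof}
Suppose $m>k$, and let $n$ be the rank of the module. A braid reflection $\s_H$ acts by a matrix over $\CC[z]/(z^m)$. Lift it to a matrix $Y$ over $\CC[[z]]$. Then $f_H(Y)\equiv0\pmod{z^m}$, so $f_H(\xi)$ has valuation at least $m$ for every eigenvalue $\xi$ of $Y$ in the field of Puiseux series. Hence $\xi-q_{H,j}$ has valuation at least $m/k>1$ for some $j$. It follows that $\det Y$ is constant modulo $z^2$. Braid reflections generate $B_W$, so the determinant of the full twist is also constant modulo $z^2$. But this determinant is $\pi_0^n\exp(2\pi i\,nz)$, a contradiction.
\end{proof}

\para\label{functions}
\textit{Blocks with decomposition numbers $0$ and $1$.}
For the rest of this section, assume $d_{\la\mu}\le1$ for all $\mu\in\Omega$. Choose a basis vector of each non-zero $e_\mu\Delta(\la)$. Then $M_{\mu\nu}$ becomes a full lattice in the space $K^{S_{\mu\nu}}$ of functions on $S_{\mu\nu}$. Functions are extended by zero, and multiplication in $B$ is pointwise. We write $v_\la(x)$ for the valuation of $x(\la)$, and $1_X$ for the characteristic function of $X$. We drop the indices $i,j$ in \eqref{basis}.

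The ring $E_\mu\subset R^{S_\mu}$ is local, and its maximal ideal $\Fm_\mu$ consists of the elements with all values in $tR$. For a function $x$ with values in $tR$, we call the complex valued function
\[
\ell(x)=(x/t)\bmod t
\]
the \emph{linear part} of $x$. We have $\ell(t)=1$, $\ell(z)=c$ and $\ell(\Fm_\mu^2)=0$. So if $x,y\in\Fm_\mu$ and $1,\ell(x),\ell(y)$ are linearly independent on $S_\mu$, then $\ol x,\ol y$ are independent modulo $\rad^2\ol E_\mu$. If moreover $\ol E_\mu$ has at most two generators, then $E_\mu=R[x,y]$.

We call $\mu$ \emph{uniserial} if $\ol E_\mu$ is uniserial. By Lemma \ref{generator} (i), this means $E_\mu=R[z]$. More generally, suppose that $R[z]$ has full rank in $R^X$ for a set $X$ of characters. Then $c$ is injective on $X$. For $Y\subset X$, the ideal of elements of $R[z]$ supported in $Y$ is generated by
\begin{equation}\label{product}
\prod_{\la\in X\setminus Y}(z-c_\la t),\quad\text{which has valuation $|X\setminus Y|$ at each point of $Y$.}
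\end{equation}

For $X\subset S_\mu$, let $C_\mu^X$ be the image of $E_\mu$ in $R^X$, and let $I_\mu^X$ be the ideal of elements of $E_\mu$ supported in $X$. Write ${}^\vee$ for the dual lattice in $K^X$ with respect to $\tau_\mu$. Lemma \ref{duality} gives $I_\mu^X=(C_\mu^X)^\vee$. An order generated by one element is Gorenstein, so
\begin{equation}\label{principal}
I_\mu^X\text{ is principal if the $R$-algebra $C_\mu^X$ is generated by one element.}
\end{equation}
Let $\mu,\nu$ be neighbours. Put $S=S_{\mu\nu}$ and $D=\{x\in K^S\mid xM_{\mu\nu}\subset M_{\mu\nu}\}$. Since $M_{\nu\mu}=M_{\mu\nu}^\vee$, we have
\begin{equation}\label{conductor}
M_{\mu\nu}M_{\nu\mu}=D^\vee\subset I_\mu^S,\quad\text{with equality if and only if }D=C_\mu^S.
\end{equation}
The same statement holds with $\tau_\nu$, $I_\nu^S$ and $C_\nu^S$.

\begin{lem}\label{lowest}
Let $\mu,\nu,\rho\in\Omega$ be distinct.
\begin{enumerate}
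\item If $M_{\mu\nu}$ is a cyclic $(E_\mu,E_\nu)$-bimodule and $|S_{\mu\nu}|\ge2$, then $c$ is not constant on $S_{\mu\nu}$.
\item Suppose that $S_{\mu\nu}=S_{\nu\rho}=S_{\mu\rho}$, that this set has a unique lowest element $\la$, and that $M_{\mu\nu}M_{\nu\rho}=M_{\mu\rho}$. Then $\la=\nu$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $c$ is constant, each basis element in \eqref{basis} is supported at one point. The bimodule is then decomposable, so it is not cyclic over the local ring generated by the two actions.

(ii) By \eqref{basis}, the values at $\la$ of the elements of $M_{\mu\nu}$ are the multiples of the value of $\varphi^\la_\mu\psi^\la_\nu$, and similarly for the other two pairs. Hence $\psi_\nu^\la\varphi_\nu^\la$ acts invertibly on $e_\la\Delta(\la)$. This forces $\la=\nu$.
\end{proof}

\section{The representation type of Hecke algebras of complex reflection groups}

We can now state the results. Throughout, $W$ and the parameters $q_{H,j}\in\CC^\times$ are arbitrary, and $\CB$ is a block of $\He$.

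\begin{thm}\label{main}
The block $\CB$ is not wild if and only if it is Morita equivalent to $\CC$ or to one of the algebras
\[
\Br(m_0,\dots,m_n),\qquad\CT_2(r,\ka),\qquad\CT_3(\ka)
\]
defined in \ref{families}.
\end{thm}

\begin{thm}\label{finite}
The block $\CB$ has finite type if and only if one of the following holds.
\begin{enumerate}
\item Every character of $\CB$ has defect at most $1$. In this case $\CB$ is simple or Morita equivalent to $\Br(1,\dots,1)$.
\item For some $m\ge3$, the block has exactly $m$ characters, all of the same degree and of defect $m-1$. In this case $\CB$ is a matrix algebra over $\CC[x]/(x^m)$, and $m\le k$.
\end{enumerate}
In particular, if $k\le2$, then {\rm(i)} is necessary and sufficient.
\end{thm}

\begin{thm}\label{distinct}
Assume $k=1$. Then $\CB$ is tame if and only if its decomposition matrix is, up to the order of rows and columns,
\begin{equation}\label{matrix}
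\begin{array}{c|ccc}
&\mu&\nu&\rho\\ \hline
\la_0&1&1&1\\
\la_1&1&1&0\\
\la_2&0&1&1\\
\la_3&1&0&0\\
\la_4&0&0&1\\
\la_5&0&1&0
\end{array}
\end{equation}
In this case $\CB$ is Morita equivalent to some $\CT_3(\ka)$. Every other block containing a character of defect at least $2$ is wild.
\end{thm}

\para
We begin with two sufficient conditions for finite or tame type. From now on $\CB$ is not simple, and we use the notation of \ref{order} and \ref{functions}. We call a non-empty proper subset $X\subset S_\mu$ a \emph{branch} of $S_\mu$ if the ideals $I_\mu^X$ and $I_\mu^{S_\mu\setminus X}$ are principal, and their generators together generate the $R$-algebra $E_\mu$. This does not depend on the choice of the generators.

\begin{prop}\label{line}
Assume that the decomposition numbers of $\CB$ are at most $1$, and that the following hold.
\begin{enumerate}
\item No character lies in three of the sets $S_\mu$.
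\item Each $S_\mu$ is the disjoint union of two branches, in such a way that $S_{\mu\nu}$ is one of them for every neighbour $\nu$ of $\mu$.
\item For neighbours $\mu,\nu$, the $E_\mu$-modules $M_{\mu\nu}$ and $M_{\nu\mu}$ are cyclic, and their product is $I_\mu^{S_{\mu\nu}}$.
\end{enumerate}
Then $\ol B\cong\Br(m_0,\dots,m_n)$, where the $m_i$ are the sizes of the branches.
\end{prop}

\begin{proof}
Each $\mu$ has at most two neighbours, so the graph of neighbours is a line or a cycle. In a cycle, every character would lie in two of the sets $S_\mu$, and a lowest character of $\CB$ would be the lowest element of both. This is impossible. We may thus write $\Omega=\{\mu_1,\dots,\mu_n\}$ and $S_{\mu_i}=X_{i-1}\sqcup X_i$.

Choose generators $a_i$ of $M_{\mu_i\mu_{i+1}}$ and $b_i$ of $M_{\mu_{i+1}\mu_i}$, and generators $x_0,x_n$ of the ideals attached to $X_0,X_n$. Together with the idempotents, these elements generate $B$. Two of them with different subscripts have disjoint supports, so their product is zero.

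Let $x,y\in E_\mu$ generate the ideals attached to a branch $X$ and to its complement. Then $(x)$ is free of rank one over $E_\mu/(y)=R[x]$. Hence $\ol x,\dots,\ol x^{\,|X|}$ is a basis of the reduction of $(x)$, and the last of these elements spans the socle of $\ol E_\mu$. The same applies to $y$. Rescaling $a_1,\dots,a_{n-1},x_n$ in turn, we obtain a surjection $\Br(|X_0|,\dots,|X_n|)\to\ol B$. The two algebras have the same dimension.
\end{proof}

\begin{prop}\label{tubular}
If the decomposition matrix of $\CB$ is \eqref{matrix}, then $\ol B\cong\CT_3(\ka)$ for some $\ka\ne0,1$.
\end{prop}

\begin{proof}
The algebras $\ol E_\mu,\ol E_\rho,\ol E_\nu$ are commutative, have simple socle, and have dimensions $3,3,4$. So $\mu$ and $\rho$ are uniserial, and $\ol E_\nu$ has at most two generators. The function $c$ is injective on $S=S_{\mu\nu}=\{\la_0,\la_1\}$. Hence both $C_\mu^S$ and $C_\nu^S$ are equal to
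\[
C=\{(x,y)\in R^2\mid x\equiv y\bmod t\}.
\]
A full $C$-lattice in $K^2$ is isomorphic to $C$ or to $R^2$. We claim that $M_{\mu\nu}\cong C$.

Suppose not. Then $M_{\mu\nu}$ and $M_{\nu\mu}$ are both isomorphic to $R^2$, and their product is $t^2R^2$ by \eqref{conductor} and \eqref{product}. Write $S=\{\la,\la'\}$ with $\la<\la'$. For $\eta\in S$ put $j_\mu(\eta)=v_\eta(\varphi^\eta_\mu\psi^\eta_\mu)$, and define $j_\nu(\eta)$ similarly. As the two lattices split, their basis elements labelled by $\eta$ generate their projections at $\eta$. Multiplying them gives
\[
j_\mu(\la)+j_\nu(\la)=2=j_\mu(\la')+j_\nu(\la').
\]
By \eqref{product}, $j_\mu(\eta)$ is the number of elements of $S_\mu$ lower than $\eta$, so $j_\mu(\la)<j_\mu(\la')$. Also $j_\nu(\la')\ge1$, since $\la'\neq\nu$. Thus $j_\nu(\la)\ge2$. Consequently, when $t^21_{\{\la\}}\in E_\nu$ is expanded in the basis \eqref{basis}, the element labelled by $\la$ has a unit coefficient. But the reduction of $t^21_{\{\la\}}$ lies in the socle of $\ol E_\nu$, which is spanned by the basis element labelled by $\nu^+\ne\la$. This proves the claim.

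By symmetry and duality, the four lattices $M_{\mu\nu},M_{\nu\mu},M_{\rho\nu},M_{\nu\rho}$ are cyclic. Let $a,b,a',b'$ be generators, and put $w=ba$, $w'=b'a'$. By \eqref{conductor} and \eqref{product}, we may take $w$ proportional to $z-c_{\la_3}t$ on $S_{\mu\nu}$, and $w'$ proportional to $z-c_{\la_4}t$ on $S_{\rho\nu}$. We normalize their values at $(\la_0,\la_1,\la_2,\la_5)$ to be
\begin{gather}
w=(t,\alpha t,0,0),\qquad w'=(t,0,\beta t,0),\notag\\
\label{alpha}
\alpha=\frac{c_{\la_1}-c_{\la_3}}{c_{\la_0}-c_{\la_3}},\qquad
\beta=\frac{c_{\la_2}-c_{\la_4}}{c_{\la_0}-c_{\la_4}}.
\end{gather}
Here $\alpha,\beta\ne0,1$. The linear parts show that $E_\nu=R[w,w']$. Also $E_\mu=R[ab]$ and $E_\rho=R[a'b']$. The product $M_{\mu\rho}M_{\rho\mu}$ is $t^2R$, and $(ab')(a'b)$ has the value $t^2$ at $\la_0$. So $ab'$ and $a'b$ generate $M_{\mu\rho}$ and $M_{\rho\mu}$. Therefore $a,b,a',b'$ and the idempotents generate $B$.

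The function $w-(1-\alpha)w'$ equals $\alpha t$ on $S_{\mu\nu}$, and $w'-(1-\beta)w$ equals $\beta t$ on $S_{\rho\nu}$. After $a'$ is replaced by $(1-\alpha)a'$, the relations \eqref{T3} thus hold in $\ol B$, with
\begin{equation}\label{kappa}
\ka^{-1}=(1-\alpha)(1-\beta).
\end{equation}
If $\ka=1$, then $\ol w-\ol{w'}$ would lie in the socle of $\ol E_\nu$ but not in the square of the radical, which is impossible. So $\ol B$ is a quotient of $\CT_3(\ka)$, and both have dimension $20$.
\end{proof}

\para
We turn to the necessary conditions. Until the end of the proof of Proposition \ref{triples}, we assume that $\CB$ is not wild. By Lemma \ref{generator}, the setting of \ref{functions} applies, and every $\ol E_\mu$ has at most two generators.

\begin{prop}\label{pairs}
Let $\mu,\nu$ be neighbours. Put $S=S_{\mu\nu}$, $r=|S|$, $p=|S_\mu\setminus S|$ and $p'=|S_\nu\setminus S|$. Then $C_\mu^S=C_\nu^S$ is the ring $C=R[z]\subset R^S$. We have $M_{\mu\nu}=Ca$ and $M_{\nu\mu}=Cb$ for some $a,b$, and $w=ab$ generates $I_\mu^S=I_\nu^S$. Moreover, one of the following holds.
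\begin{itemize}
\item[(a)] $r=1$, both $\mu$ and $\nu$ are uniserial, and $p=p'$.
\item[(b)] $r\ge2$, the function $\ell(w)$ is injective on $S$, and $\mu,\nu$ are not both uniserial. We have $p=1$ if and only if $\mu$ is uniserial, and $p'=1$ if and only if $\nu$ is uniserial.
\item[(c)] $r\ge2$, both $\mu$ and $\nu$ are uniserial, $p=p'=2$, and
$(e_\mu+e_\nu)\ol B(e_\mu+e_\nu)\cong\CT_2(r,\ka)$ for some $\ka$.
\end{itemize}
In cases {\rm(a)} and {\rm(b)}, $S$ is a branch of both $S_\mu$ and $S_\nu$.
\end{prop}

\begin{proof}
Write $M=M_{\mu\nu}$ and $N=M_{\nu\mu}$, and omit the superscript $S$. Arrows and loops refer to the quiver of $\CP=(e_\mu+e_\nu)\ol B(e_\mu+e_\nu)$. There is an arrow in each direction between $\mu$ and $\nu$, so by Lemma \ref{standard} (ii) there is at most one loop at each vertex. The number of loops at $\mu$ is the dimension of $\Fm_\mu/(tR+\Fm_\mu^2+MN)$.

Suppose $r=1$. Then $M$ and $N$ are cyclic, and $MN=I_\mu=I_\nu$ by \eqref{conductor}. The element $\ol w$ spans the socle of $\ol E_\mu$. If $\mu$ were not uniserial, $\ol w$ would lie in $\rad^2\ol E_\mu$, and there would be two loops at $\mu$. So $\mu$ and $\nu$ are uniserial, and \eqref{product} shows that $p$ and $p'$ both equal the valuation of $w$. It also shows that $S$ is a branch. This is case (a). From now on let $r\ge2$.

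\smallskip
\emph{Step 1. There is at least one loop.} Otherwise $E_\mu=R+MN$ and $E_\nu=R+MN$, by Nakayama's lemma. Hence $p,p'\le1$. We may assume that $\mu$ is not higher than $\nu$. Then $\mu\notin S$, so $S_\mu=S\cup\{\mu\}$ and $\mu^+\in S$. By Lemma \ref{duality} (i), $\nu^+$ is higher than $\mu^+$, so $S_\nu=S\cup\{\nu^+\}$. Now $MN$ is both the ideal of elements of $E_\mu$ vanishing at $\mu$ and the ideal of elements of $E_\nu$ vanishing at $\nu^+$. It contains the restrictions to $S$ of $z-c_\mu t$ and of $z-c_{\nu^+}t$, and hence contains $t1_S$. Thus $t1_{\{\mu\}}\in E_\mu$, and Lemma \ref{generator} (ii) gives $r=1$, a contradiction.

By Lemma \ref{standard} (ii), there is now exactly one arrow in each direction. So $M=Da$ and $N=Db$, where $D=C_\mu C_\nu$ is a local ring. It is the ring $D$ of \eqref{conductor}, and $MN=wD$ with $w=ab$. By Lemma \ref{lowest} (i), $c$ is not constant on $S$.

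\smallskip
\emph{Step 2. We have $C_\mu=C_\nu=D=R[z,w]$.} Suppose first that $z$ gives a loop at both vertices. Then $E_\mu=R[z]+wD$, and the same formula holds for $E_\nu$. So $C_\mu=C_\nu=D$ and $E_\mu=R[z,w]$.

Otherwise we may assume $z\in tR+\Fm_\nu^2+wD$ in $E_\nu$. Taking linear parts, we obtain
\[
\ell(w)=\alpha(c-c_*)\quad\text{on }S_\nu
\]
for some constants $\alpha\ne0$ and $c_*$. We claim that $1,c,\ell(w)$ are linearly independent on $S_\mu$. If not, the displayed formula also holds on $S_\mu$, because $c$ takes at least two values on $S$. Then $c=c_*$ at every point of $(S_\mu\cup S_\nu)\setminus S$. But a lowest and a highest element of $S_\mu\cup S_\nu$ both lie outside $S$, since $\mu\ne\nu$ and $\mu^+\ne\nu^+$. This is a contradiction.

Thus $E_\mu=R[z,w]$, for every choice of the generators $a,b$. It follows that $C_\mu\subset C_\nu$, so $D=C_\nu$ and $wD=I_\nu$ by \eqref{conductor}. Since $c=c_*$ on $S_\nu\setminus S$, we have $z-c_*t\in I_\nu$, say $z-c_*t=wg$ with $g\in D$. The linear parts show that $g$ is a unit. Replacing $a$ by $ga$, we get $w=z-c_*t$ on $S$, and so $C_\mu=R[z]$. By \eqref{principal}, $I_\mu$ is principal. As $\ell(w)\ne0$, it is generated by $w$. Now $wD\subset I_\mu=wC_\mu$ gives $D=C_\mu$.

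We write $C$ for this ring. By \eqref{conductor}, $w$ generates both $I_\mu$ and $I_\nu$. In particular $p,p'\ge1$.

\smallskip
\emph{Step 3. If $\ol z\in\rad^2\ol C+\ol w\ol C$, then {\rm(b)} holds.} Here $C=R[w]$. Since $c$ is not constant on $S$, we have $\ol z\notin\rad^2\ol C$, so also $C=R[z]$. Thus $c$ is injective on $S$, and so is $\ell(w)$, which is a non-constant affine function of $c$.

If $\mu$ is uniserial, then $w$ has valuation $p$ at every point of $S$, so $p=1$. Conversely, if $p=1$, then $\ol E_\mu/(\ol w)=\CC$, so $\mu$ is uniserial and carries no loop. The same holds for $\nu$. By Step 1, they are not both uniserial.

Since there is at most one loop at $\mu$, the ring $E_\mu/(w)$ is generated by one element. By \eqref{principal}, the ideal of elements supported in $S_\mu\setminus S$ has a generator $u$. From $E_\mu/(u)=C=R[w]$ we get $E_\mu=R[u,w]$. So $S$ is a branch of $S_\mu$, and similarly of $S_\nu$.

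\smallskip
\emph{Step 4. If $\ol z\notin\rad^2\ol C+\ol w\ol C$, then {\rm(c)} holds.} Now $z$ gives a loop at both vertices. Thus $\CP$ is a quotient of $\CU$, and
\[
\ol E_\mu/(\ol w)\cong\CC[z]/(z^p),\qquad\ol E_\nu/(\ol w)\cong\CC[z]/(z^{p'}),\qquad p,p'\ge2.
\]
The quotient $\ol M/(z^2,w)\ol M$ has the basis $a,za$, and similarly for $\ol N$.

Suppose that neither vertex is uniserial. Then $\CP/(z^2,zy^2,y^3)$ has the basis consisting of $1,z,w$ at each vertex and $a,za,b,zb$. It has dimension $10$, so it is the wild algebra of Lemma \ref{wild} (i).

Suppose that $\nu$ is uniserial and $\mu$ is not. Then $v_\la(w)=p'\ge2$ for $\la\in S$. The element $F=\prod_{\la\in S_\mu\setminus S}(z-c_\la t)$ lies in $I_\mu$, so $F=wg$ with $g\in E_\mu$. We have $g\in\Fm_\mu$, because $\ol F=\ol z^{\,p}\in\rad^2\ol E_\mu$ whereas $\ol w\notin\rad^2\ol E_\mu$. Thus $F$ has valuation at least $3$ on $S$. If $p=2$, the values of $F$ lie in $\CC t^2$, so $F=0$. Then $c$ takes at most two values on $S_\mu$, although $|S_\mu|\ge4$ and $S_\mu$ has unique lowest and highest elements. Hence $p\ge3$. It follows that $\CP/\rad^3\CP$ has the basis consisting of $1,z,w,z^2$ at $\mu$, of $1,z,z^2$ at $\nu$, and of $a,za,b,zb$. In this quotient $ba$ is a multiple of $z^2e_\nu$, so it is the wild algebra of Lemma \ref{wild} (iii).

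Therefore both vertices are uniserial. Then $C=R[z]$, and $p=p'$ by \eqref{product}. If $p\ge3$, the quotient $\CP/(y^2,z^2y,z^3)$ has dimension $10$, and is wild by Lemma \ref{wild} (ii). So $p=2$. Let $F,F'$ be the products \eqref{product} which generate $I_\mu,I_\nu$, and choose $a$ so that $w=F$. On $S$, the quotient $F/F'$ is a unit of $C$ with values in $\CC$. It is thus a constant $\ka\neq0$. The polynomial $F-\ka F'$ in $z$ has degree at most two and has $r$ distinct roots. So if $r\ge3$, it is zero and $\ka=1$. Modulo $t$ we have $ab=z^2e_\mu$, $ba=\ka z^2e_\nu$ and $z^ry=0$. Since $\dim\CP=4r+4$, we conclude that $\CP\cong\CT_2(r,\ka)$.
\end{proof}

\begin{lem}\label{two uniserial}
A uniserial $\mu$ with $|S_\mu|\ge3$ has at most one uniserial neighbour.
\end{lem}

\begin{proof}
Suppose that it has two, and consider the corner of $\ol B$ on these three vertices $\mu_1,\mu_2,\mu_3$. All pairs of neighbours among them are of type (a) or (c), with $p=p'\ge2$. So each $\ol w$ lies in the square of the radical at both of its vertices, and $z$ gives a loop at each of the three vertices. The quiver is strongly connected, since the Cartan matrix is symmetric. If it has at least four arrows besides these loops, its separated quiver is connected and has more edges than vertices, and the algebra is wild.

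Hence the other arrows form an oriented cycle, say $\mu_1\to\mu_2\to\mu_3\to\mu_1$. By Nakayama's lemma, $M_{\mu_1\mu_3}=M_{\mu_1\mu_2}M_{\mu_2\mu_3}$, and the same holds after cyclic permutation of the indices. Comparing supports, we see that the three sets $S_{\mu_i\mu_j}$ coincide. By Lemma \ref{lowest} (ii), each of $\mu_1,\mu_2,\mu_3$ is the lowest element of this set, which is absurd.
\end{proof}

\begin{prop}\label{triples}
If some character lies in three of the sets $S_\mu$, then the decomposition matrix of $\CB$ is \eqref{matrix}.
\end{prop}

\begin{proof}
Let $\mu_1,\mu_2,\mu_3\in\Omega$ be distinct, with $T=S_{\mu_1}\cap S_{\mu_2}\cap S_{\mu_3}\ne\emptyset$. Let $a_{ij}$ generate $M_{\mu_i\mu_j}$. Let $r_i$ and $w_i$ be the data of Proposition \ref{pairs} for the pair which omits $\mu_i$. For $\la\in T$, let $s(\la)$ be the least valuation of a non-zero element of $E_{\mu_j}$ supported at $\la$. By Proposition \ref{pairs} and \eqref{product}, it is independent of $j$, and
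\begin{equation}\label{s}
s(\la)=v_\la(w_i)+r_i-1\qquad(i=1,2,3).
\end{equation}
The elements $\theta=a_{12}a_{23}a_{31}$ and $\theta'=a_{13}a_{32}a_{21}$ of $E_{\mu_1}$ are supported in $T$, and $\theta\theta'=w_1w_2w_3$. The function $c$ is injective on $T$. Multiplying by $\prod_{\la'\in T\setminus\{\la\}}(z-c_{\la'}t)$, we see that $v_\la(\theta)$ and $v_\la(\theta')$ are at least $s(\la)+1-|T|$. Adding these two inequalities and using \eqref{s}, we obtain
\begin{equation}\label{inequality}
r_1+r_2+r_3\le s(\la)+1+2|T|\qquad(\la\in T).
\end{equation}

\emph{Case 1. All three vertices are uniserial.} By Lemma \ref{two uniserial}, each $S_{\mu_i}$ has two elements. An element of $T$ is then the lowest element of two of these sets, or the highest element of two of them. Both are impossible.

\smallskip
\emph{Case 2. At most one vertex is uniserial.} All three pairs are of type (b), so $r_i\ge2$.

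Suppose $|T|\ge2$, and let $r_1$ be the smallest of the $r_i$. Since $\ell(w_1)$ is injective on $T$, there is $\la\in T$ with $v_\la(w_1)=1$. By \eqref{s}, $s(\la)=r_1\le r_i\le s(\la)$. So $r_i=s(\la)$ and $v_\la(w_i)=1$ for all $i$. Now \eqref{inequality} gives $|T|\ge s(\la)$, so all three sets $S_{\mu_i\mu_j}$ equal $T$. As $v_\la(\theta\theta')=3$, we may assume $v_\la(\theta)=1$. Write $a_{12}a_{23}=ga_{13}$ with $g\in R[z]$. Then $\theta=gw_2$, so $g$ is a unit, and $a_{12}a_{23}$ generates $M_{\mu_1\mu_3}$. In the same way $a_{23}a_{31}$ generates $M_{\mu_2\mu_1}$. By Lemma \ref{lowest} (ii), both $\mu_2$ and $\mu_3$ are the lowest element of $T$, a contradiction.

Suppose $T=\{\la\}$. If $v_\la(w_i)=1$, then $r_i=s(\la)$, and by \eqref{inequality} the sum of the other two $r_j$ is at most $3$. This is impossible, so all $\ell(w_i)$ vanish at $\la$. Let $\mu_1$ be a lowest one among the three vertices, so that $\mu_1\notin S_{\mu_2}\cup S_{\mu_3}$. On $S_{\mu_1}$, the functions $\ell(w_2)$ and $\ell(w_3)$ are non-zero, have disjoint supports, and vanish at $\la$ and at $\mu_1$. Hence $w_2,w_3$ generate $E_{\mu_1}$, and $c$ is a linear combination of $1,\ell(w_2),\ell(w_3)$. This gives $c_\la=c_{\mu_1}$, although $\la\ne\mu_1$. So Case 2 does not occur either.

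\smallskip
\emph{Case 3. Exactly two vertices are uniserial.} Call them $\mu,\rho$, and call the third $\nu$. We have $|S_\mu|=|S_\rho|=d+1$ for some $d$. The pairs $\mu,\nu$ and $\rho,\nu$ are of type (b), so $|S_{\mu\nu}|=|S_{\rho\nu}|=d\ge2$. Also $s(\la)=d$ by \eqref{product}. The number $r=|S_{\mu\rho}|$ is $1$ or $d-1$, and \eqref{inequality} gives
\[
d+r\le1+2|T|\le1+2r.
\]
Hence $r=|T|=d-1$. We may therefore write
\begin{align*}
S_{\mu\nu}&=T\sqcup\{\la_1\},&S_\mu&=T\sqcup\{\la_1,\la_3\},\\
S_{\rho\nu}&=T\sqcup\{\la_2\},&S_\rho&=T\sqcup\{\la_2,\la_4\},
\end{align*}
with $\la_1,\dots,\la_4$ distinct. The ring $E_\nu$ contains
\[
w=(z-c_{\la_3}t)1_{S_{\mu\nu}},\qquad w'=(z-c_{\la_4}t)1_{S_{\rho\nu}}.
\]
The set $Z=S_\nu\setminus(T\cup\{\la_1,\la_2\})$ is non-empty, since $|S_\nu\setminus S_{\mu\nu}|\ge2$. Evaluating at $\la_1,\la_2$ and on $Z$, we see that $1,\ell(w),\ell(w')$ are independent. So $E_\nu=R[w,w']$. As $w$ and $w'$ vanish on $Z$, this set is a single point $\la_5$.

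Suppose $d\ge3$. The restriction of $w'$ to $S_{\mu\nu}$ lies in $R[z]$, so its linear part is an affine function of $c$. It equals $c-c_{\la_4}$ on $T$, which has at least two points, and it vanishes at $\la_1$. Hence $c_{\la_1}=c_{\la_4}$, and similarly $c_{\la_2}=c_{\la_3}$. Therefore $w'-w$ has the constant value $(c_{\la_3}-c_{\la_1})t\ne0$ on $S_\nu\setminus\{\la_5\}$, and vanishes at $\la_5$. It follows that $t1_{\{\la_5\}}\in E_\nu$. The reduction of this element lies in the socle, and is not in $\rad^2\ol E_\nu$ because its linear part is not constant. This is impossible, as $\ol E_\nu$ has simple socle and dimension greater than $2$. Thus $d=2$, and the columns $\mu,\nu,\rho$ are as in \eqref{matrix}, with $T=\{\la_0\}$.

It remains to exclude a fourth vertex. A further neighbour of $\mu$ is not uniserial, by Lemma \ref{two uniserial}. It therefore shares two characters with $\mu$, one of which lies in $S_\nu$. This is excluded by Case 2. The same applies to $\rho$. A further neighbour of $\nu$ shares at least two characters with $\nu$, so it is a neighbour of $\mu$ or of $\rho$. Hence $\Omega=\{\mu,\nu,\rho\}$.
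\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The listed algebras are not wild, by Proposition \ref{types}. Conversely, let $\CB$ be neither wild nor simple. If $|\Omega|=1$, we apply Lemmas \ref{duality}, \ref{generator} and \ref{local}. If some character lies in three of the sets $S_\mu$, we apply Propositions \ref{triples} and \ref{tubular}. We assume from now on that we are in neither case.

Suppose that $\mu,\nu$ is a pair of type (c). A further neighbour $\rho$ of $\mu$ is not uniserial, by Lemma \ref{two uniserial}. So $S_{\mu\rho}$ omits only one element of $S_\mu$, and meets $S_{\mu\nu}$, contrary to our assumption. The same applies to $\nu$. Hence $\Omega=\{\mu,\nu\}$ and $\ol B\cong\CT_2(r,\ka)$.

Finally, suppose that all pairs are of type (a) or (b). Let $\nu,\rho$ be distinct neighbours of $\mu$. Then $X=S_{\mu\nu}$ and $X'=S_{\mu\rho}$ are disjoint branches of $S_\mu$, and we claim that they are complementary. If $\mu$ is not uniserial, a generator of $I_\mu^{X'}$ has non-zero linear part and lies in the principal ideal $I_\mu^{S_\mu\setminus X}$. It thus generates that ideal, and the claim follows. If $\mu$ is uniserial, each of $X,X'$ has size $1$ or $|S_\mu|-1$. By Lemma \ref{two uniserial}, they do not both have size $1$ unless $|S_\mu|=2$, and the claim follows again. Proposition \ref{line} now applies.
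\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
A simple block satisfies (i), so assume that $\CB$ is not simple. Note that $t^d\ve_\la\in\He_R$ if and only if $t^d\ve_\la e_\mu\in E_\mu$ for all $\mu\in\Omega$.

Suppose that $\CB$ has finite type. If $|\Omega|\ge2$, then $\ol B$ is described by Proposition \ref{line}, and at most one branch has more than one element. A pair of type (b), or of type (a) with $p\ge2$, would produce two such branches. So $|S_\mu|=2$ for all $\mu$, and (i) holds by \eqref{product}. If $|\Omega|=1$, then $\ol B\cong\CC[x]/(x^m)$ and $B=R[z]$. The block has $m$ characters of the same degree, and they have defect $m-1$ by \eqref{product}. Lemma \ref{bound}, applied to $\CB$ itself, gives $m\le k$.

Conversely, assume (i). By Lemma \ref{generator} (ii), every $E_\mu$ has rank $2$, and $S_\mu=\{\mu,\mu^+\}$. By Lemma \ref{duality} (i), no character lies in three of these sets, and neighbours share exactly one character. By \eqref{conductor}, Proposition \ref{line} applies with all branches of size $1$. So $\ol B\cong\Br(1,\dots,1)$.

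Assume (ii), and let $\mu$ be a lowest character of $\CB$. Then $\mu\in\Omega$, and $\ol{V^\mu}$ is simple. As all degrees are equal, $\ol{V^\la}\cong\ol{V^\mu}$ for every $\la\in S_\mu$. So $\mu$ has no neighbour, and $B=E_\mu$ is commutative of rank $m$. Take the product of the elements $z-\gamma t$, where $\gamma$ runs over the distinct values of $c$ on $S_\mu\setminus\{\mu\}$. It is supported at $\mu$, and its valuation there is the number of factors, which is at most $m-1$. Since $\mu$ has defect $m-1$, there are $m-1$ factors and the product is not in $tB$. Thus $\ol z^{\,m-1}\ne0$, and $\ol B\cong\CC[z]/(z^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}]
A block with decomposition matrix \eqref{matrix} is tame, by Propositions \ref{tubular} and \ref{types}. Let $\CB$ be any other block which is neither wild nor simple. By Theorem \ref{finite}, it suffices to show that its characters have defect at most $1$.

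By Proposition \ref{triples}, no character lies in three of the sets $S_\mu$. For neighbours $\mu,\nu$, the projection of $Be_\mu$ to the characters in $S_{\mu\nu}$ is therefore the $B$-lattice $C\oplus Cb$. Its reduction is free over $\ol C=\CC[z]/(z^r)$, so Lemma \ref{bound} gives
\begin{equation}\label{r}
r=|S_{\mu\nu}|\le k.
\end{equation}
Since $k=1$, all pairs are of type (a). Suppose $|S_\mu|\ge3$ for some $\mu$. By Lemma \ref{two uniserial}, $\mu$ has at most one neighbour. The quotient of $\ol B$ by the idempotents other than $e_\mu$ is then $\ol E_\mu$, or $\CC[z]/(z^p)$ with $p\ge2$. In either case it maps onto $\CC[z]/(z^2)$, by Lemma \ref{generator} (i). This contradicts Lemma \ref{bound}. So $|S_\mu|=2$ for all $\mu$, and the defects are at most $1$ by \eqref{product}.
\end{proof}

\para
\textit{Uno's conjecture.}
Let $\He_x(W)$ be the Hecke algebra with parameters $x,\zeta_H,\dots,\zeta_H^{e_H-1}$ at each hyperplane. Let
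\[
P_W(x)=\prod_i\frac{x^{d_i}-1}{x-1}
\]
be the Poincar\'e polynomial, where the $d_i$ are the degrees of $W$. If $W$ is \emph{spetsial}, then $P_W$ is the Schur element of the character $\s_H\mapsto x$, and every Schur element of $\He_x(W)$ divides $P_W$ \cite[\S8]{Ma}. For the exceptional groups, the Schur elements in \cite{Ma} were computed on the assumption that the symmetrizing trace exists, which is now known \cite{CCPP}. The spetsial groups include all finite Coxeter groups, $G(r,1,n)$, $G(r,r,n)$, and
\[
G_4,\ G_6,\ G_8,\ G_{14},\ G_{24},\ G_{25},\ G_{26},\ G_{27},\ G_{29},\ G_{32},\ G_{33},\ G_{34}.
\]

\begin{cor}\label{Uno}
Let $W$ be spetsial and $q\in\CC^\times$. Then $\He_q(W)$ has finite type if and only if $q$ is not a multiple root of $P_W$.
\end{cor}

\begin{proof}
We have $k\le2$. In \ref{deformation}, take $h_{H,0}=h\ne0$ with $\exp(2\pi ih)=q$, and take the other $h_{H,j}$ to be zero. Then $x=q\exp(2\pi i\,th)$, and $x-q$ is a uniformizer of $R$. So the largest defect of a character is the multiplicity of $q$ as a root of $P_W$. Now apply Theorem \ref{finite}.
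\end{proof}

\remarks

(i) Tame blocks as in Theorem \ref{distinct} exist. Let $W=G_4$, whose braid group is the braid group on three strands. Take the parameters $-1,\omega,\omega^2$, where $\omega=\exp(2\pi i/3)$. The seven characters are labelled by the non-empty subsets of $\{-1,\omega,\omega^2\}$, which list the eigenvalues of a braid reflection.

By \cite{TW}, this braid group has no simple module of dimension two with eigenvalues $u,v$ such that $u^2-uv+v^2=0$. Nor has it one of dimension three with eigenvalues $u,v,w$ such that $u^2+vw=0$. So the modules labelled by $\{-1,\omega\}$, $\{-1,\omega^2\}$ and $\{-1,\omega,\omega^2\}$ are reducible. The central element $(\s_1\s_2)^3$ acts by $-1$ on the module labelled by $\{\omega,\omega^2\}$, and by $1$ on the other six. These six therefore have one-dimensional composition factors, and form a block with decomposition matrix \eqref{matrix}.

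For $h=(\frac12,0,0)$, the values of $c$ at $\la_0,\dots,\la_5$ are $2,3,3,0,0,6$. From \eqref{alpha} and \eqref{kappa} we obtain
\[
\He_{-1}(G_4)\cong\CT_3(4)\times M_2(\CC).
\]
In $\CT_3(4)$, the radical of the projective module at the vertex $1$ has simple top but is not uniserial. So this tame block is not biserial. Ariki \cite{Ar21} suggested that the description of tame blocks as Brauer graph algebras should persist for a wider class of cyclotomic Hecke algebras. The example shows that it does not extend to all complex reflection groups.

(ii) Ariki \cite{Ar17} conjectured that in exceptional type, when the bad primes are invertible, every non-simple block of finite type is Morita equivalent to $\Br(1,\dots,1)$. Theorem \ref{finite} proves this over $\CC$, for all parameters. The implication from defect one to a Brauer line goes back to Geck \cite{Ge} for Weyl groups; see also \cite[\S5]{Rou}. The role of weight one for $G(r,1,n)$ was anticipated in the final remarks of \cite{Wa}, and the uniserial exceptions for that series appear in \cite{LQ,ASW}.

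(iii) We do not claim that every algebra in Theorem \ref{main} occurs as a block. Many Brauer lines with higher multiplicities occur for $G(r,1,n)$ \cite{ASW}, but we know no block of the form $\CT_2(r,\ka)$. The proof of \eqref{r} works for any $k$. It shows that $m_1,\dots,m_{n-1}\le k$ for the Brauer lines obtained above, and that $r\le k$ for $\CT_2(r,\ka)$. Our method depends on the Knizhnik--Zamolodchikov functor, so it says nothing about positive characteristic.

\end{document}
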